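\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{introthm}{Theorem (Corollary~\ref{sharp})}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[On McCullough's Regularity Bound]{On McCullough's Regularity Bound and the Maximal Graded Shifts of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McCullough's regularity bound for a graded module $M$ annihilated by an ideal $J$ of a polynomial ring $S$. The proof uses only the comparison theorem for resolutions and the vanishing of $\Ext$ below the codimension. It gives a sharper bound, does not require $S/J$ to be Cohen-Macaulay, and proves McCullough's conjecture on the last maximal shift of $M$.
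\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field, $S = k[x_1,\ldots,x_n]$ carries the standard grading, and $\m = (x_1,\ldots,x_n)$. For a nonzero finitely generated graded $S$-module $M$ with minimal graded free resolution $F$, the $i$th maximal graded shift
\[T_i(M) = \sup\{j \mid \Tor_i^S(M,k)_j \neq 0\}\]
is the largest degree of a basis element of $F_i$, and is $-\infty$ if $F_i = 0$. These numbers determine the Castelnuovo-Mumford regularity:
\[\reg(M) = \max_{0 \le i \le \pd(M)} \{T_i(M) - i\}.\]

General bounds on the regularity of an ideal in terms of the degrees of its generators are doubly exponential in $n$ \cite{BM, CS}, and this cannot be avoided \cite{Ko}. One can do much better if more of the resolution is known. A basic result of this kind compares a module with an ideal that annihilates it. We quote it in the form given in \cite[Theorem 1.3]{Mc}.

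\begin{thm}[Eisenbud-Huneke-Ulrich {\cite[Corollary 4.2]{EHU}}]\label{EHUthm}
Let $J \subseteq \ann(M)$ be a homogeneous ideal and put $p = \pd(M)$. Assume that $\dim(M) - \depth(M) \le 1$ and $\depth(S/J) \ge \depth(M)$. Then
\[T_p(M) \le T_{p-q}(M) + T_q(S/J) \qquad \text{for } 0 \le q \le \codim(J).\]
\end{thm}

\begin{conj}[McCullough {\cite[Conjecture 1.4]{Mc}}]\label{Mconj}
The hypothesis $\dim(M) - \depth(M) \le 1$ can be omitted from Theorem~\ref{EHUthm}.
\end{conj}

McCullough proved the conjecture for principal $J$, building on work of Herzog-Srinivasan \cite{HS}. His main theorem is the following bound, which places no condition on the depth or dimension of $M$. For $\ba = (a_1,\ldots,a_c) \in \N^c$, where $\N = \{0,1,2,\ldots\}$, write $|\ba| = \sum_{j=1}^c (j+1)a_j$.

\begin{thm}[McCullough {\cite[Theorem 3.3]{Mc}}]\label{Mthm}
Let $J \subseteq \ann(M)$ be a homogeneous ideal of codimension $c$ and put $p = \pd(M)$. If $S/J$ is Cohen-Macaulay and $T_1(S/J) \ge 2$, then
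\[\reg(M) \le \max_{\substack{0 \le i \le p-c\\ \ba \in \N^c\\ |\ba| \le p-c-i}} \left\{T_i(M) + \sum_{j=1}^c a_j T_j(S/J)\right\} + T_c(S/J) - p.\]
\end{thm}

The only earlier proof we know is the one in \cite{Mc}. It is an induction on $p$ through the syzygies of $M$ over $S/J$, with separate arguments for $c = 1$, $p = c$ and $p = c+1$. The last two cases rely on Theorem~\ref{EHUthm}, whose proof in \cite{EHU} goes through local duality, a spectral sequence and the rigidity of $\Tor$.

We give a direct proof that needs neither this induction nor Theorem~\ref{EHUthm}. A single diagram proves Conjecture~\ref{Mconj}, with no depth hypothesis, and gives the same inequality at every step where the maximal shifts fail to increase (Theorem~\ref{key}). We are not aware of an earlier proof of the conjecture. Since the regularity is always attained at such a step, we obtain the following bound.

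\begin{introthm}
Let $J \subseteq \ann(M)$ be any homogeneous ideal, and put $c = \codim(J)$ and $p = \pd(M)$. Then
\[\reg(M) \le \max\left\{\max_{0 \le i < p-c}\{T_i(M) - i\},\; T_{p-c}(M) + T_c(S/J) - p\right\}.\]
\end{introthm}

\noindent Theorem~\ref{Mthm} follows by comparing the two right-hand sides term by term.

Our argument is closest to that of Eisenbud-Huneke-Ulrich. In the proof of \cite[Theorem 2.3]{EHU} they dualize a tensor product of two resolutions, observe that one component of a cocycle vanishes for degree reasons, and finish with a diagram chase \cite[Lemma 2.6]{EHU}. We borrow these steps. What we add is that, if $G$ resolves $S/J$ and $JM = 0$, then a comparison map $F \otimes G \to F$ can replace their spectral sequence, which is the source of their dimension hypothesis. Such multiplication maps are classical; see \cite{BE} for the case $M = S/J$. For principal $J$ and the last step of the resolution, the argument reduces essentially to that of \cite{HS} as adapted in \cite[Theorem 3.1]{Mc}.

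Section~\ref{prelim} states the two textbook facts we use and proves two well-known lemmas. The theorems are proved in Section~\ref{mainresults}, which ends with an example and the cyclic case.

\section{Preliminary Results}\label{prelim}

We write $(-)^* = \Hom_S(-,S)$ and take tensor products over $S$. Differentials are denoted by $\partial$ and their duals by $\partial^*$. Resolutions are zero in negative homological degrees. We use the following standard facts.

\begin{enumerate}
\item[(A)] If $P$ is a complex of graded free modules with $P_i = 0$ for $i<0$, and $F$ is a graded free resolution of $M$, then every degree-preserving homomorphism $H_0(P) \to M$ lifts to a degree-preserving chain map $P \to F$. Any two lifts are homotopic. This is the graded form of \cite[Proposition A3.13]{E}.
\item[(B)] If $N \ne 0$ is a finitely generated $S$-module, then the least $i$ with $\Ext^i_S(N,S) \neq 0$ is $\codim(N)$ \cite[Proposition 18.4 and Theorem 18.7]{E}. In particular, $\pd(N) \ge \codim(N)$.
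\end{enumerate}

The next two lemmas are folklore, and their proofs follow the same idea as \cite[Proposition 2.2]{Mc}.

\begin{lem}\label{form}
Let $F$ be the minimal graded free resolution of $M$. If $0 \le j \le \pd(M)$ and $T_{j+1}(M) \le T_j(M)$, then there is a surjective homomorphism $\lambda\colon F_j \to S$ that lowers degrees by $T_j(M)$ and satisfies $\lambda\partial = 0$.
\end{lem}

\begin{proof}
Choose a homogeneous basis of $F_j$, and let $\lambda$ be the coordinate function of a basis element of degree $T_j(M)$. If $y$ is a homogeneous basis element of $F_{j+1}$, then $\lambda(\partial y)$ lies in $\m$ by minimality and has degree $\deg(y) - T_j(M) \le 0$. Hence it is zero.
\end{proof}

\begin{lem}\label{inc}
If $J$ is a proper homogeneous ideal of codimension $c$, then $T_q(S/J) + (c-q) \le T_c(S/J)$ for $0 \le q \le c$.
\end{lem}

\begin{proof}
Otherwise $T_{j+1}(S/J) \le T_j(S/J)$ for some $0 \le j < c$. Apply Lemma~\ref{form} to $S/J$. Since $\Ext^j_S(S/J,S) = 0$ by (B), the resulting surjection $\lambda$ has the form $h\partial$. But $h\partial$ takes values in $\m$.
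\end{proof}

\section{Main Results}\label{mainresults}

In this section $M$ is a nonzero finitely generated graded $S$-module, $J \subseteq \ann(M)$ is a homogeneous ideal, $p = \pd(M)$ and $c = \codim(J)$. By (B) we have $p \ge \codim(M) \ge c$. We start with the inequality that contains Conjecture~\ref{Mconj}.

\begin{thm}\label{key}
If $0 \le j \le p$ and $T_{j+1}(M) \le T_j(M)$, then
\[T_j(M) \le T_{j-q}(M) + T_q(S/J) \qquad \text{for } 0 \le q \le c.\]
In particular, this inequality holds for $j = p$.
\end{thm}

\begin{proof}
Let $F$ and $G$ be the minimal graded free resolutions of $M$ and $S/J$, with $G_0 = S$. Since $JM = 0$, we have $H_0(F \otimes G) = M \otimes S/J = M$. By (A), the identity of $M$ lifts to a degree-preserving chain map
\[\mu\colon F \otimes G \longrightarrow F.\]
The chain map $F \to F$ given by $f \mapsto \mu(f \otimes 1)$ also lifts the identity of $M$, so it is homotopic to the identity of $F$. As $F$ is minimal, it follows that $\mu(f \otimes 1) \equiv f \pmod{\m F}$.

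Take $\lambda\colon F_j \to S$ from Lemma~\ref{form}, and for $0 \le b \le q$ define
\[\phi_b\colon F_{j-b} \longrightarrow G_b^*, \qquad \phi_b(f)(g) = \lambda\mu(f \otimes g).\]
Then $\phi_0\colon F_j \to G_0^* = S$ agrees with $\lambda$ modulo $\m$, so
\begin{equation}\label{unit}
\phi_0(F_j) \not\subseteq \m.
\end{equation}
Evaluating $\lambda\mu\partial = \lambda\partial\mu = 0$ on $F_{j-b+1} \otimes G_b$ gives $\phi_b\partial = \pm\partial^*\phi_{b-1}$ for $1 \le b \le q$. After changing the signs of some of $\phi_1,\ldots,\phi_q$, we therefore have a commutative diagram
\[
\begin{CD}
@. F_j @>{\partial}>> F_{j-1} @>{\partial}>> \cdots @>{\partial}>> F_{j-q}\\
@. @VV{\phi_0}V @VV{\phi_1}V @. @VV{\phi_q}V\\
0 @>>> G_0^* @>{\partial^*}>> G_1^* @>{\partial^*}>> \cdots @>{\partial^*}>> G_q^*.
\end{CD}
\]
By (B), the bottom row is exact at $G_0^*,\ldots,G_{q-1}^*$, because $q \le c$.

Suppose that $T_j(M) > T_{j-q}(M) + T_q(S/J)$. Then $\lambda\mu$ sends the basis elements of $F_{j-q} \otimes G_q$ into negative degrees of $S$, so $\phi_q = 0$. We now build a homotopy from right to left in the usual way: we find maps $h_b\colon F_{j-b-1} \to G_b^*$ such that
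\begin{equation}\label{htpy}
\phi_b = h_b\partial + \partial^* h_{b-1} \qquad \text{for } b = q, q-1, \ldots, 0.
\end{equation}
For $b = q$ take $h_q = 0$ and $h_{q-1} = 0$. If \eqref{htpy} holds for some $b \ge 1$, then
\[\partial^*(\phi_{b-1} - h_{b-1}\partial) = (\phi_b - \partial^* h_{b-1})\partial = h_b\partial\partial = 0.\]
Since the bottom row is exact at $G_{b-1}^*$ and $F_{j-b+1}$ is free, we can write $\phi_{b-1} - h_{b-1}\partial = \partial^* h_{b-2}$ for some $h_{b-2}$. This is \eqref{htpy} for $b-1$.

As $G_{-1}^* = 0$, the case $b = 0$ reads $\phi_0 = h_0\partial$. By minimality of $F$ this map takes values in $\m$, contradicting \eqref{unit}.
\end{proof}

For principal $J$, the next bound is \cite[Corollary 3.2]{Mc}.

\begin{cor}\label{sharp}
We have
\[\reg(M) \le \max\left\{\max_{0 \le i < p-c}\{T_i(M) - i\},\; T_{p-c}(M) + T_c(S/J) - p\right\},\]
where the inner maximum is $-\infty$ if $p = c$.
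\end{cor}

\begin{proof}
Let $j$ be the largest index with $T_j(M) - j = \reg(M)$. Then $T_{j+1}(M) - (j+1) < T_j(M) - j$, that is, $T_{j+1}(M) \le T_j(M)$. If $j < p-c$ there is nothing to prove. Otherwise $q = j - (p-c)$ lies between $0$ and $c$, and $c - q = p - j$. Theorem~\ref{key} and Lemma~\ref{inc} give
\[\reg(M) \le T_{p-c}(M) + T_q(S/J) - j \le T_{p-c}(M) + T_c(S/J) - p. \qedhere\]
\end{proof}

McCullough's theorem now follows, without its Cohen-Macaulay hypothesis.

\begin{proof}[Proof of Theorem~\ref{Mthm}]
Let $B$ be the right-hand side in Theorem~\ref{Mthm}. We check that every term in Corollary~\ref{sharp} is at most $B$. The choice $i = p-c$, $\ba = 0$ gives $B \ge T_{p-c}(M) + T_c(S/J) - p$.

Since $T_1(S/J) \ge 2$, we have $c \ge 1$, and $T_c(S/J) \ge c+1$ by Lemma~\ref{inc}. For $0 \le i < p-c$, take $\ba = (a,0,\ldots,0)$ with $a = \lfloor (p-c-i)/2 \rfloor$. Then $|\ba| = 2a$ is either $p-c-i$ or $p-c-i-1$, so
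\[B \ge T_i(M) + 2a + (c+1) - p \ge T_i(M) - i. \qedhere\]
\end{proof}

The gap between the two bounds can be arbitrarily large.

\begin{ex}
Fix $c \ge 1$ and $d \ge 3$, and let $n > 2c$. Take $J = (x_1^d,\ldots,x_c^d)$ and $M = S/J \oplus S/\m$. Both summands are resolved by Koszul complexes, so $p = n$, $T_{p-c}(M) = n-c$ and $T_c(S/J) = cd$. Corollary~\ref{sharp} gives the exact value $\reg(M) = c(d-1)$. The bound of Theorem~\ref{Mthm} is at least $\lfloor (n-c)/2 \rfloor d + cd - n$, which tends to infinity with $n$.
\end{ex}

We close with cyclic modules. The outer inequality below is \cite[Corollary 3.7]{Mc}, the form of the main result stated in the introduction of that paper.

\begin{cor}\label{cyclic}
Let $I$ be a nonzero proper homogeneous ideal, and put $p = \pd(S/I)$, $c = \codim(I)$ and $d = T_1(S/I)$. Then
\begin{align*}
\reg(S/I) &\le \max\left\{\max_{0 \le i < p-c}\{T_i(S/I) - i\},\; T_{p-c}(S/I) + cd - p\right\}\\
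&\le \max_{0 \le i \le p-c}\{T_i(S/I) + (p-i)d\} - p.
\end{align*}
\end{cor}

\begin{proof}
Extending the field changes none of these invariants, so assume that $k$ is infinite. The forms of degree $d$ in $I$ generate $I \cap \m^d$, which has the same radical as $I$. Hence $c$ general such forms are a regular sequence. The ideal $J$ they generate has $T_c(S/J) = cd$ by the Koszul complex, and Corollary~\ref{sharp} gives the first inequality. The second holds term by term because $d \ge 1$.
\end{proof}

Finally, take $M = S/I$, $J = I$ and $j = p$ in Theorem~\ref{key}. This gives the weak convexity inequality
\[T_p(S/I) \le T_q(S/I) + T_{p-q}(S/I)\]
whenever $0 \le q \le p$ and $\min\{q, p-q\} \le \codim(I)$. Thus \cite[Question 5.1]{M} has a positive answer when $\pd(S/I) \le 2\codim(I) + 1$. Our argument does not reach the remaining values of $q$, since it needs the bottom row of the diagram to be exact.

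\end{document}
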